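\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\calS}{\mathcal{S}}

\title{A short proof of the tight non-adaptive bound\\ for finding monotone patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Eliezer, Canonne, Letzter and Waingarten (2019) proved that, for fixed $k$ and small
fixed $\eps>0$, finding an increasing subsequence of length $k$ in an array
$f\colon[n]\to\R$ that is $\eps$-far from having none takes
$\Theta((\log n)^{\lfloor\log_2k\rfloor})$ non-adaptive queries. We give short,
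self-contained proofs of both bounds. The algorithm queries balls of radius
$\lfloor\log_2k\rfloor$ in a random graph on $[n]$. Its analysis is one induction on $k$,
and it removes the $\mathrm{polylog}(1/\eps)$ factor from the original bound. The lower
bound follows from a count in the style of the Sauer--Shelah lemma.
\end{abstract}

\section{Introduction}

A \emph{$k$-chain} of a function $f\colon[n]\to\R$ is an increasing subsequence of length
$k$, that is, a tuple of indices $p_1<\dots<p_k$ with $f(p_1)<\dots<f(p_k)$. The function is
\emph{$(12\dots k)$-free} if it has no $k$-chain. It is \emph{$\eps$-far} from
$(12\dots k)$-free if at least $\eps n$ of its values must be changed to make it so. Newman,
Rabinovich, Rajendraprasad and Sohler~\cite{NRRS17} introduced the testing of such forbidden
patterns. A tester with one-sided error can reject only after seeing a $k$-chain, so its task
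is the following.
\begin{quote}\itshape
Given query access to a function that is $\eps$-far from $(12\dots k)$-free, find a
$k$-chain among the queried indices, with probability at least $9/10$.
\end{quote}
An algorithm is \emph{non-adaptive} if it chooses all its queries before it sees any answer.
Ben-Eliezer, Canonne, Letzter and Waingarten~\cite{BCLW19} determined how the non-adaptive
complexity of this task depends on $n$. We reprove their two theorems in the following form.
The case $k=1$ is trivial, so we take $n\ge k\ge2$.

\begin{theorem}\label{thm:ub}
For every $k\ge2$ and $\eps\in(0,1]$ there is a non-adaptive algorithm that finds a
$k$-chain, with probability at least $9/10$, in every $f\colon[n]\to\R$ that is $\eps$-far
from $(12\dots k)$-free. Its number of queries is at most
\[
  k^{O(k\log k)}\cdot\frac1\eps\left(\frac{\log n}{\eps}\right)^{\lfloor\log_2k\rfloor}.
\]
\end{theorem}

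\begin{theorem}\label{thm:lb}
Fix $k\ge2$. A non-adaptive algorithm that finds a $k$-chain, with probability at least
$9/10$, in every permutation $f\colon[n]\to[n]$ that is $1/(2k)$-far from $(12\dots k)$-free
must make $\Omega((\log n)^{\lfloor\log_2k\rfloor})$ queries.
\end{theorem}

Both statements are slightly stronger than those of~\cite{BCLW19}, which have
$(k\log(1/\eps))^{O(k^2)}$ in place of $k^{O(k\log k)}$ and $1/(4k)$ in place of $1/(2k)$.
The main contribution, however, is the simpler proof. It uses no external results.

\subsection{Related work}

The case $k=2$ is monotonicity testing on the line, which takes $\Theta(\log n)$ queries for
constant $\eps$~\cite{EKKRV00,F04}. For general $k$, the first algorithm~\cite{NRRS17} made
$(\log n/\eps)^{O(k^2)}$ non-adaptive queries. With adaptivity, $O_{k,\eps}(\log n)$ queries
suffice, as Ben-Eliezer, Letzter and Waingarten~\cite{BLW22} showed by strengthening the
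structural theorem of~\cite{BCLW19}. Non-monotone patterns are studied
in~\cite{NRRS17,BC18,NV24}. Recently, Chandramouleeswaran, Mishra and Varma~\cite{CMV26} used
both bounds of~\cite{BCLW19} as black boxes to treat arrays with few distinct values. We know
of no proof of the tight non-adaptive bounds other than the original one.

\subsection{Techniques: Upper bound}

Several ingredients are borrowed. Cutting many chains at a common position, and recombining
their prefixes and suffixes around a median value, is due to~\cite{NRRS17}. From~\cite{BCLW19}
we take the multi-round sampling at all distance scales, the greedy choice of chains, the
distinction between chains concentrated at one scale and chains spread over many
(``splittable intervals'' and ``growing suffixes''), and the idea of spending a round only on
the shorter side of a split. We phrase the sampling through a random graph that joins $x$ and
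$y$ with probability roughly proportional to $1/|x-y|$, as in the one-dimensional version of
Kleinberg's small-world model~\cite{K00}.

What is new is the statement proved by induction. The proof in~\cite{BCLW19} builds a global
description of the input. It extracts large collections of disjoint splittable intervals,
groups them by density, recurses inside each, groups the results by shape into a ``tree
descriptor'', and then analyzes the sampler on this object by a second induction and a
coupling.

We need none of these steps. Call an index an \emph{anchor} if a small ball around it is
likely to contain a $k$-chain. To show that there are many anchors, \emph{delete them all}.
It then suffices to show that any set that is still rich in chains contains \emph{one} anchor.
For this we may choose a single cut position by averaging and ignore the rest of the array.
If the chains cut there are concentrated at one scale, induction gives many anchors for
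shorter chains on each side of the cut, and one edge of the graph joins two of them. If they
are spread over many scales, a $k$-chain is likely to appear within distance one of a single index.

\subsection{Techniques: Lower bound}

The hard permutations and their padding are essentially those of~\cite{BCLW19}. There is one
permutation for each set $S$ of $\lfloor\log_2k\rfloor$ scales, and one must show that $q$
queries succeed for at most $q$ sets $S$. In~\cite{BCLW19} this is done by classifying all
$k$-chains through ``binary profiles'' and then constructing nested subsets of the queries.
We instead count sets $S$ of all sizes at once. It is then enough to split the array in half,
as~\cite{BCLW19} do for $k=2$. The resulting induction is the familiar one behind Pajor's form
of the Sauer--Shelah lemma~\cite{P85}. In binary notation, the sets that we count are the
order-shattered sets of Anstee, R\'onyai and Sali~\cite{ARS02}.

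\subsection{Organization}

Section~\ref{sec:structure} shows that anchors are plentiful, and Section~\ref{sec:alg}
deduces Theorem~\ref{thm:ub}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb} and can be
read independently of these two sections.

\subsection{Notation and preliminaries}

We write $\log$ for $\log_2$, and identify a chain with its set of indices. For
$A,B\subseteq[n]$, the notation $A\prec B$ means that $a<b$ and $f(a)<f(b)$ for all $a\in A$
and $b\in B$. In that case a chain in $A$ followed by a chain in $B$ is a chain. A function
with $N$ disjoint $k$-chains is clearly $(N/n)$-far from $(12\dots k)$-free. In the other
direction we use a standard fact.

\begin{observation}\label{obs:hit}
If $f$ is $\eps$-far from $(12\dots k)$-free and $D\subseteq[n]$ meets every $k$-chain, then
$|D|\ge\eps n$.
\end{observation}

\begin{proof}
We may assume $D\ne[n]$. Let $\phi(x)$ be the index outside $D$ nearest to $x$, with ties
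broken to the left. As $\phi$ is non-decreasing, it would map a $k$-chain of $f\circ\phi$ to
a $k$-chain of $f$ that avoids $D$. So $f\circ\phi$ is $(12\dots k)$-free, and it agrees with
$f$ outside $D$.
\end{proof}

\section{Structural Result}\label{sec:structure}

Throughout this section, fix $f\colon[n]\to\R$ and a real parameter $m>0$.

\subsection{The greedy family}

The \emph{greedy family} of $Z\subseteq[n]$ is obtained by repeatedly taking the
lexicographically first $k$-chain in $Z$ that is disjoint from those already taken, until
none is left. Its union meets every $k$-chain in $Z$. It also has the following exchange
property, which comes from~\cite{BCLW19}.

\begin{lemma}\label{lem:greedy}
Let $P=(p_1,\dots,p_k)$ and $P'=(p'_1,\dots,p'_k)$ belong to the greedy family, and let
$c\in[k-1]$. If $p'_1<p_1$ and $p'_c<p_{c+1}<p'_{c+1}$, then $f(p_{c+1})<f(p'_{c+1})$.
\end{lemma}

\begin{proof}
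Since $p'_1<p_1$, the chain $P'$ was taken before $P$. If
$f(p_{c+1})\ge f(p'_{c+1})$, then $(p'_1,\dots,p'_c,p_{c+1},\dots,p_k)$ is a $k$-chain. It
was available when $P'$ was taken and is lexicographically smaller, a contradiction.
\end{proof}

\subsection{Anchors}

Let $\bG$ be the random graph on $[n]$ in which each pair $\{x,y\}$ is an edge independently
with probability $1-e^{-m/|x-y|}$. An index $x\notin Y$ has no neighbor in $Y$ with
probability $\exp(-\sum_{y\in Y}m/|x-y|)$. Hence
\begin{equation}\label{eq:hit}
  \sum_{y\in Y}\frac m{|x-y|}\ge1
  \quad\Longrightarrow\quad
  \Pr[\,x\text{ has a neighbor in }Y\,]\ge\frac12 .
\end{equation}

\begin{definition}
An index $x\in X\subseteq[n]$ is a \emph{$k$-anchor of $X$} if, with probability at least
$2^{1-k}$, the ball of radius $\lfloor\log k\rfloor$ around $x$ in the induced subgraph
$\bG[X]$ contains a $k$-chain.
\end{definition}

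The set of anchors is not random: it is determined by $f$, $m$, $k$ and $X$. Define $C_1=0$
and $C_k=32k^4(C_{k-1}+2)$. This sequence is increasing, and $C_k=k^{O(k)}$.

\begin{theorem}\label{thm:anchors}
Let $k\ge1$, and let $X\subseteq[n]$ lie in a real interval of length $L$. Then the
$k$-anchors of $X$, together with at most $C_kL/m$ further indices, meet every $k$-chain
in $X$. In particular, if $X$ contains $N$ disjoint $k$-chains, then it has at least
$N-C_kL/m$ $k$-anchors.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:anchors}}

We use induction on $k$. Every index of $X$ is a $1$-anchor, so let $k\ge2$. Let $Z$ be the
set of indices in $X$ that are not $k$-anchors of $X$, and let $T$ be the greedy family of
$Z$. It suffices to prove that the union of $T$ has size $k|T|\le C_kL/m$. Suppose it is
larger. We will reach a contradiction by finding a $k$-anchor of $X$ in $Z$.

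\paragraph{Choosing a cut.}
A chain $P=(p_1,\dots,p_k)$ has \emph{span} $s(P)=p_k-p_1$ and \emph{weight} $m/s(P)$. Say
that a real number $\ell\in[p_1,p_k]$ \emph{cuts} $P$ if
\begin{equation}\label{eq:cut}
  \frac{s(P)}{4k}\le|\ell-p|\le s(P)\qquad\text{for all }p\in P.
\end{equation}
The upper bound is automatic, and each $p$ excludes an interval of length $s(P)/(2k)$. So the
numbers that cut $P$ have measure at least $s(P)/2$. Averaging over the interval that
contains $X$, we find an $\ell$ that cuts chains of $T$ of total weight at least
$m|T|/(2L)>C_k/(2k)$. Each of these chains has between $1$ and $k-1$ indices to the left of
$\ell$. Hence there is a $c\in[k-1]$ for which the family
\[
  F=\{P\in T:\ \ell\text{ cuts }P\text{ and }p_c<\ell<p_{c+1}\}
\]
has total weight $w\ge C_k/(2k^2)$.

Next we divide $F$ by span. Lay the weights of its chains end to end along $[0,w]$, in order
of non-decreasing span. For $0\le i\le2k$, let $s_i$ be the span of a chain that covers the
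point $iw/(2k)$. Then $s_0\le\dots\le s_{2k}$, and for each $i\in[2k]$ the family
$F_i=\{P\in F: s_{i-1}\le s(P)\le s_i\}$ satisfies
\begin{equation}\label{eq:block}
  \sum_{P\in F_i}\frac m{s(P)}\ \ge\ \frac w{2k}\ \ge\ 8k(C_{k-1}+2).
\end{equation}

\paragraph{Case 1: $s_i\le4ks_{i-1}$ for some $i\in[2k]$.}
Every chain in $F_i$ has weight at most $4km/s_i$, so~\eqref{eq:block} gives
$|F_i|\ge2(C_{k-1}+2)s_i/m$. Let $\nu$ be a median of the values $f(p_c)$ over $P\in F_i$,
and set
\[
  X^-=\{z\in Z\cap[\ell-s_i,\ell): f(z)\le\nu\},\qquad
  X^+=\{z\in Z\cap(\ell,\ell+s_i]: f(z)>\nu\}.
\]
Then $X^-\prec X^+$. At least half of the chains in $F_i$ have $f(p_c)\le\nu$, and their first
$c$ indices lie in $X^-$. At least half have $f(p_c)\ge\nu$, and their last $k-c$ indices lie
in $X^+$. By induction, the number of $c$-anchors of $X^-$ and the number of $(k-c)$-anchors
of $X^+$ are both at least
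\[
  |F_i|/2-C_{k-1}s_i/m\ \ge\ 2s_i/m\ >\ 0.
\]

Assume that $c\ge k-c$; otherwise, exchange the roles of the two sides in what follows. Fix a
$c$-anchor $x$ of $X^-$, and let $Y$ be the set of $(k-c)$-anchors of $X^+$. Every $y\in Y$
has $|x-y|\le2s_i$, so by~\eqref{eq:hit}, $x$ has a neighbor in $Y$ with probability at least
$1/2$. When it does, let $y$ be the leftmost such neighbor. The edges between $x$ and $Y$,
the graph $\bG[X^-]$ and the graph $\bG[X^+]$ are mutually independent. Therefore, with
probability at least $\frac12\cdot2^{1-c}\cdot2^{1-(k-c)}=2^{1-k}$, the neighbor $y$ exists,
$X^-$ has a $c$-chain within distance $\lfloor\log c\rfloor$ of $x$ in $\bG[X^-]$, and $X^+$
has a $(k-c)$-chain within distance $\lfloor\log(k-c)\rfloor$ of $y$ in $\bG[X^+]$. Together
these form a $k$-chain. Since $k-c\le k/2$, its indices are all within distance
\[
  \max\{\lfloor\log c\rfloor,\ 1+\lfloor\log(k-c)\rfloor\}\le\lfloor\log k\rfloor
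\]
of $x$ in $\bG[X]$. Thus $x\in Z$ is a $k$-anchor of $X$.

\paragraph{Case 2: $s_i>4ks_{i-1}$ for all $i\in[2k]$.}
For $j\in[k]$, let $Y_j=\{p_{c+1}:P\in F_{2j}\}$. We claim that $Y_j\prec Y_{j'}$ whenever
$j<j'$. Indeed, if $P\in F_{2j}$ and $P'\in F_{2j'}$, then
$s(P')\ge s_{2j+1}>4ks_{2j}\ge4k\,s(P)$. By~\eqref{eq:cut}, every index of $P'$ is farther
from $\ell$ than every index of $P$. So $p'_1<p_1$ and $p'_c<\ell<p_{c+1}<p'_{c+1}$, and
Lemma~\ref{lem:greedy} gives $f(p_{c+1})<f(p'_{c+1})$.

Fix any $x\in Y_1$. If $j\ge2$ and $P\in F_{2j}$, then $\ell<x<p_{c+1}$, so
$|x-p_{c+1}|\le s(P)$. Since the chains are disjoint, \eqref{eq:block} gives
$\sum_{y\in Y_j}m/|x-y|\ge1$. By~\eqref{eq:hit} and independence, $x$ has a neighbor in each
of $Y_2,\dots,Y_k$ with probability at least $2^{1-k}$. These neighbors form a $k$-chain with
$x$, within distance $1\le\lfloor\log k\rfloor$ of $x$ in $\bG[X]$. Again $x\in Z$ is a
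$k$-anchor of $X$.

\medskip
Both cases contradict the definition of $Z$, which completes the induction.\qed

\section{The Algorithm}\label{sec:alg}

Set $r=\lfloor\log k\rfloor$, $m=2C_k/\eps$, $t=\lceil3\cdot2^k/\eps\rceil$ and
$\Delta=2m(1+\ln n)$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item Perform $t$ independent trials. In each, sample the graph $\bG$ and an independent
uniform index $x\in[n]$, and mark the ball of radius $r$ around $x$ in $\bG$.
\item If more than $20t(1+\Delta)^r$ indices are marked, fail. Otherwise, query the marked
indices and output a $k$-chain among them, if there is one.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The algorithm is non-adaptive. It makes at most $20t(1+\Delta)^r$ queries, which is within
the stated bound because $C_k=k^{O(k)}$.

Let $f$ be $\eps$-far from $(12\dots k)$-free. By Observation~\ref{obs:hit} and
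Theorem~\ref{thm:anchors}, the set $[n]$ has at least $\eps n-C_kn/m=\eps n/2$ $k$-anchors.
Each trial therefore marks a $k$-chain with probability at least $\eps2^{-k}$, and the
probability that no trial does is at most $e^{-3}<1/20$.

Every vertex $x$ of $\bG$ has expected degree at most $\sum_{y\ne x}m/|x-y|\le\Delta$. The
edges of a path are independent, so the expected number of paths of length $i$ from $x$ is at
most $\Delta^i$. A ball of radius $r$ thus has expected size at most
$\sum_{i=0}^r\Delta^i\le(1+\Delta)^r$. By Markov's inequality, too many indices are marked
with probability at most $1/20$. Altogether, the algorithm succeeds with probability at least
$9/10$.
\end{proof}

\section{Lower Bound}\label{sec:lb}

\subsection{The construction}

For $d\ge0$ and $S\subseteq[d]$, define a permutation $\sigma_{d,S}$ of length $2^d$
recursively. For $d=0$ it is a single entry. For $d\ge1$ it consists of two copies of
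$\sigma_{d-1,S\setminus\{d\}}$ side by side. The values of the right copy all lie above those
of the left copy if $d\in S$, and all lie below them if $d\notin S$.

So if $d\notin S$, every chain stays in one half. If $d\in S$, the chains are exactly the
unions of a chain in the left half and a chain in the right half, either of which may be
empty. By induction on $d$, it follows that $\sigma_{d,S}$ has no chain longer than $2^{|S|}$,
and that its indices can be partitioned into $2^{d-|S|}$ chains of that length.

\begin{lemma}\label{lem:count}
For $Q\subseteq[2^d]$, let $\calS_d(Q)$ be the family of all $S\subseteq[d]$ such that $Q$
contains a $2^{|S|}$-chain of $\sigma_{d,S}$. Then $|\calS_d(Q)|\le|Q|$.
\end{lemma}

\begin{proof}
We use induction on $d$; the case $d=0$ is clear. Let $Q_0$ and $Q_1$ be the parts of $Q$ in
the two halves, each viewed as a subset of $[2^{d-1}]$, and write $\calS^i=\calS_{d-1}(Q_i)$.
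Take $S\in\calS_d(Q)$ and a $2^{|S|}$-chain of $\sigma_{d,S}$ in $Q$. If $d\notin S$, the chain
lies in one half, so $S\in\calS^0\cup\calS^1$. If $d\in S$, the chain has at most $2^{|S|-1}$
indices in each half, hence exactly that many, so $S\setminus\{d\}\in\calS^0\cap\calS^1$.
Therefore
\[
  |\calS_d(Q)|\le|\calS^0\cup\calS^1|+|\calS^0\cap\calS^1|
  =|\calS^0|+|\calS^1|\le|Q_0|+|Q_1|=|Q|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

Let $h=\lfloor\log k\rfloor$, let $b$ be the largest power of two with $b\le n/k$, and define
$d$ by $2^d=2^hb$. Then $b>n/(2k)$ and $d>\log n-2$. For $S\subseteq[d]$ with $|S|=h$, let
$f_S$ be the permutation of length $n$ that consists of, from left to right:
\begin{itemize}
\item a copy of $\sigma_{d,S}$;
\item $k-2^h$ decreasing blocks of length $b$, each above everything before it;
\item a decreasing block of length $n-kb$, below everything before it.
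\end{itemize}
The $b$ disjoint $2^h$-chains of $\sigma_{d,S}$ extend through the middle blocks to $b$
disjoint $k$-chains. So $f_S$ is $(b/n)$-far, and hence $1/(2k)$-far, from
$(12\dots k)$-free. On the other hand, a $k$-chain of $f_S$ avoids the last block and uses at
most one index from each middle block, so it contains a $2^h$-chain of $\sigma_{d,S}$.

By Lemma~\ref{lem:count}, a fixed set of at most $q$ indices therefore contains a $k$-chain of
$f_S$ for at most $q$ of the $\binom dh$ sets $S$. Choose $S$ uniformly at random. The queries
of a non-adaptive algorithm are independent of $S$, so with $q$ queries it finds a $k$-chain
with probability at most $q/\binom dh$. Success probability $p$ on every $f_S$ thus requires
$q\ge p\binom dh$. For fixed $k$ and $p=9/10$, this is
$\Omega((\log n)^{\lfloor\log k\rfloor})$.\qed

\end{document}
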